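\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\rr{\mathbb{R}}
\def\ee{\mathrm{e}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title[The sharp Aharonov--Bohm Hardy inequality below $p=2$]
{The sharp $L^p$ Hardy inequality for Aharonov--Bohm potentials:
the exact symmetry threshold below $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best constant in the Hardy inequality for the planar
$p$-Laplacian with an Aharonov--Bohm potential of flux $\beta$.
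For every $9/8\le p<2$ we determine exactly the fluxes for which it equals
$[(2-p)^2/p^2+\dist(\beta,\mathbb Z)^2]^{p/2}$.
In this range the formula holds for all fluxes if and only if $p\le 4/\sqrt5$.
For larger $p$ it fails precisely in an explicit narrow window around the
half-integers. The cases which remain open are stated.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<2$, the classical Hardy inequality in the plane reads
\begin{equation}\label{free}
\int_{\rr^2}|\nabla u|^p\,dx\ge a^p\int_{\rr^2}\frac{|u|^p}{|x|^p}\,dx,
\qquad \forall u\in C_c^\infty(\rr^2),\qquad a:=\frac{2-p}{p},
\end{equation}
and $a^p$ is its best constant. We ask by how much this constant grows when a
magnetic flux is placed at the origin.

\subsection*{The Aharonov--Bohm $p$-Laplacian}
Let $A_\beta(x)=\beta(x_2,-x_1)/|x|^2$ with $\beta\in\rr$. We denote by
$\lambda_\beta(p)$ the best constant in
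\begin{equation}\label{hardy}
\int_{\rr^2}|\nabla u+iA_\beta u|^p\,dx\ge
\lambda_\beta(p)\int_{\rr^2}\frac{|u|^p}{|x|^p}\,dx,
\qquad \forall u\in C_c^\infty(\rr^2;\mathbb C),
\end{equation}
and we put $b:=\dist(\beta,\mathbb Z)$.

For $p=2$ and functions supported away from the origin, Laptev and Weidl
\cite{LW} found the best constant $b^2$ by Fourier expansion. For $1<p<2$,
Cazacu, Krej\v{c}i\v{r}\'{\i}k, Lam and Laptev \cite[Thm.~1.4]{CKLL} showed by
compactness that $\lambda_\beta(p)>a^p$ when $b>0$, and they asked for explicit
estimates. The best ones we know of are due to Suragan \cite{S}:
\begin{equation}\label{suragan}
\Big(a^2+\frac{\sin^2\pi b}{\pi^2}\Big)^{p/2}\le\lambda_\beta(p)
\le(a^2+b^2)^{p/2}.
\end{equation}
The sharp constant is left as an open problem in \cite{S}. The upper bound in
\eqref{suragan} comes from radial functions multiplied by one angular Fourier
mode. We therefore speak of \emph{symmetry} when it is an equality, and of
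\emph{symmetry breaking} otherwise.

\subsection*{Main results}

\begin{Th}\label{main}
Let $9/8\le p<2$ and $\beta\in\rr$. Then
\begin{equation}\label{sym}
\lambda_\beta(p)=\Big[\Big(\frac{2-p}{p}\Big)^2+\dist(\beta,\mathbb Z)^2\Big]^{p/2}
\end{equation}
if and only if
\begin{equation}\label{stab}
p^2b^2+(2-p)\frac{b^2}{a^2+b^2}\le1 .
\end{equation}
In particular, \eqref{sym} holds for every $\beta$ if and only if $p\le4/\sqrt5$.
\end{Th}

With $\eps:=2-p$, condition \eqref{stab} means that $b\le b_*(p)$, where
\[
b_*(p)^2=\frac{1-\eps-\eps^2+\sqrt{(1-\eps-\eps^2)^2+4\eps^2}}{2p^2}.
\]
One has $b_*(p)\ge1/2$ exactly when $p\le4/\sqrt5=1.788\dots$ Condition
\eqref{stab} expresses the linear stability of the symmetric profile under
angular perturbations. Thus Theorem~\ref{main} says that linear stability implies
global optimality. The window of symmetry breaking is narrow, and inside it we
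locate the constant to within $0.3\%$.

\begin{cor}\label{window}
Let $4/\sqrt5<p<2$. Then $0.499<b_*(p)<1/2$, and for $b>b_*(p)$
\[
0.997\,(a^2+b^2)^{p/2}<(a^2+b_*(p)^2)^{p/2}\le\lambda_\beta(p)<(a^2+b^2)^{p/2}.
\]
\end{cor}

Close to $p=1$ our result is only partial.

\begin{Th}\label{small}
If $1<p<9/8$ and $p^2b^2\le2\sqrt2\,(p-1)(2-p)$, then \eqref{sym} holds.
\end{Th}

\begin{Rem}[Open problems]
For $1<p<9/8$ condition \eqref{stab} holds for every flux. We expect \eqref{sym}
to hold there too, but we have not proved it beyond Theorem~\ref{small}. The
exact value of $\lambda_\beta(p)$ for $b>b_*(p)$ also remains open.
\end{Rem}

In \cite{CKLL,S} the radial and angular derivatives are estimated separately. We
keep them together and apply Young's inequality against a vector field, as is
usual for Hardy inequalities (see, e.g., \cite{BFT}). Our field depends
nonlinearly on $|u|$ and is renormalised on each circle.

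Retaining only the modulus and the total variation of the phase is an idea from
the quadratic theory \cite{DELL,BDELL}, where symmetry and symmetry breaking are
studied for magnetic interpolation inequalities. The length estimate in
Lemma~\ref{circle} adapts Clairaut's integral and the classical description of
Zoll surfaces of revolution \cite[Ch.~4]{Be}. Related action integrals appear in
\cite{OR}.

\subsection*{Structure of the paper}
Section~\ref{sec2} reduces symmetry to an inequality on the circle and shows that
\eqref{stab} is necessary. Section~\ref{sec3} treats $p\le1.72$ and proves
Theorem~\ref{small}. Section~\ref{sec4} treats the case of equality in
\eqref{stab} and completes the proofs of Theorem~\ref{main} and
Corollary~\ref{window}.

\section{Reduction to the circle}\label{sec2}

Throughout, $1<p<2$, $\eps=2-p$, $q=p/(p-1)$ and $g=q-2=\eps/(1-\eps)$. The mean
over $S^1$ is denoted by $\av{\cdot}$. It is convenient to let $a>0$ vary
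independently of $p$. For a pair $(a,b)$ we set
\[
\alpha=\frac{a^2}{a^2+b^2},\qquad \tau=1-\alpha,\qquad
|(X,Y)|=(\alpha X^2+\tau Y^2)^{1/2}.
\]

\subsection{Passing to the cylinder}
Since $p<2$, it suffices to test \eqref{hardy} with functions vanishing near the
origin. We shift the flux by an integer, conjugate if necessary, and write
$u=|x|^{-a}v(t,\varphi)$ with $t=a\log|x|$ and $a=\eps/p$. This gives
\begin{equation}\label{cyl}
\lambda_\beta(p)=\inf_{0\ne v\in C_c^\infty(\rr\times S^1)}
\frac{\int\av{(a^2|v-v_t|^2+|v_\varphi+ibv|^2)^{p/2}}\,dt}{\int\av{|v|^p}\,dt}.
\end{equation}

\begin{prop}\label{break}
We have $\lambda_\beta(p)\le(a^2+b^2)^{p/2}$, and the inequality is strict if
\eqref{stab} fails.
\end{prop}

\begin{proof}
With a slowly varying cut-off in $t$, we may test \eqref{cyl} with functions of
$\varphi$ alone. The choice $v=1$ gives the bound. For
$v=\exp(\delta(\cos\varphi+ic\sin\varphi))$ and $\delta\to0$ the quotient equals
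\[
(a^2+b^2)^{p/2}+\frac p4(a^2+b^2)^{p/2-1}
\big[1+2pbc+(1-\eps\tau)c^2\big]\delta^2+o(\delta^2).
\]
The bracket is negative for some real $c$ exactly when $p^2b^2>1-\eps\tau$.
\end{proof}

\begin{Def}
A pair $(a,b)$ is \emph{good} if
\begin{equation}\label{good}
\int_{-L}^L\av{(a^2(\rho-\rho_t)^2+\rho_\varphi^2+b^2\rho^2\omega^2)^{p/2}}\,dt
\ge(a^2+b^2)^{p/2}\int_{-L}^L\av{\rho^p}\,dt
\end{equation}
for all $L>0$ and all $\rho,\omega\ge0$ of the following kind. The function $\rho$
is Lipschitz on $[-L,L]\times S^1$, has finitely many zeros, and
$\rho(-L,\cdot)=\rho(L,\cdot)$. The function $\omega$ is measurable and
$\av{\omega}\ge1$ for a.e.\ $t$.
\end{Def}

\subsection{Preliminary lemmas}

\begin{lema}\label{mono}
\textup{(1)} If $(\eps/p,b_0)$ is good and $\dist(\beta,\mathbb Z)\ge b_0>0$, then
$\lambda_\beta(p)\ge(\eps^2/p^2+b_0^2)^{p/2}$.

\textup{(2)} If $(a_0,b_0)$ is good, $a\ge a_0$ and $0<b\le b_0$, then $(a,b)$ is
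good.
\end{lema}

\begin{proof}
(1) Let $v$ be supported in $(-L,L)\times S^1$. By Sard's theorem it has regular
values $c\neq0$ arbitrarily close to $0$. Then $\tilde v=v-c$ has finitely many
zeros. Put $\rho=|\tilde v|$ and $\omega=|\partial_\varphi\arg\tilde v+b|/b_0$, so
that
\[
|\tilde v_\varphi+ib\tilde v|^2=\rho_\varphi^2+b_0^2\rho^2\omega^2,\qquad
|\tilde v-\tilde v_t|\ge|\rho-\rho_t|.
\]
Winding numbers are integers, so $\av{\omega}\ge1$. Apply \eqref{good} and let
$c\to0$.

(2) The quadratic expression in \eqref{good} is at least $b^2/b_0^2$ times the one
for $(a_0,b_0)$, plus $(a^2-a_0^2b^2/b_0^2)(\rho-\rho_t)^2$. As in \cite{CKLL},
apply the reverse Minkowski inequality in $L^{p/2}$. It remains to note that
$\|\rho-\rho_t\|_p\ge\|\rho\|_p$, by H\"older's inequality and
$\int\av{\rho^{p-1}\rho_t}\,dt=0$.
\end{proof}

For $r,Q>0$ we put $s=r+Q$ and
\[
\eta(\rho)=\Big(1+\frac rQ(1-\rho^Q)\Big)^{1/r},\qquad
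0<\rho<\rho_1:=(s/r)^{1/Q}.
\]
The function $N=\rho\,\eta(\rho)$ increases from $0$ to $1$ on $(0,1]$ and
decreases to $0$ on $[1,\rho_1)$. We always write $f=\log\rho$.

\begin{lema}\label{circle}
Let $4\le s\le b^{-2}$. Let $\rho>0$ be Lipschitz on $S^1$, and let $\omega\ge0$
satisfy $\av{\omega}\ge1$. After multiplying $\rho$ by a suitable positive
constant, we have $\rho<\rho_1$ and
\[
\av{\eta(\rho)(\rho_\varphi^2+b^2\rho^2\omega^2)^{1/2}}\ge b .
\]
\end{lema}

\begin{proof}
\textit{Step 1.} Let $\rho_-<1<\rho_+$ and $N(\rho_\pm)=\sech u$, $u>0$. We claim
that $w:=\log(\rho_+/\rho_-)\ge2bu$.

Take the probability measure on $\{\rho_-,\rho_+\}$ with $\mathbb E\rho^Q=1$, and
let $K(x)=\log\mathbb E\rho^x$. Since $\mathbb E\eta^r=1$,
\[
\log\cosh u=\frac{K(Q)}Q+\frac{K(-r)}r=\int_\rr\Theta K''\,dx,
\]
where $\Theta$ is the tent function with support $[-r,Q]$ and peak $\Theta(0)=1$.
Now $K''$ is a translate of $\frac{w^2}4\sech^2\frac{wx}2$, so its integral over
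an interval of length $l$ is at most $w\tanh(wl/4)$. The set $\{\Theta>1-y\}$ is
an interval of length $sy$. Hence
\[
\log\cosh u\le\int_0^1w\tanh\frac{wsy}4\,dy=\frac4s\log\cosh\frac{ws}4
\le\log\cosh\frac{w\sqrt s}2 .
\]
The last step uses $s\ge4$ and the fact that $x^{-2}\log\cosh x$ decreases. Thus
$w\ge2u/\sqrt s\ge2bu$.

\textit{Step 2.} By continuity we can normalise $\rho$ so that
$\min\rho\le1\le\max\rho<\rho_1$ and $N(\min\rho)=N(\max\rho)=:j$. Then
\[
N(f_\varphi^2+b^2\omega^2)^{1/2}\ge(N^2-j^2)^{1/2}|f_\varphi|+jb\omega .
\]
The function $f$ runs through its range at least twice. By Step~1 and the layer
cake formula, the integral of the right-hand side over $S^1$ is at least
\[
2b\int_\rr(\sech^2u-j^2)_+^{1/2}\,du+2\pi bj=2\pi b(1-j)+2\pi bj=2\pi b.\qedhere
\]
\end{proof}

For $1<P\le p$ and $m>0$ we put
\[
M=\frac1p-\alpha,\qquad \delta=p-P,\qquad
\xi_m(\rho)=\frac1\alpha\Big(\frac{\rho^{p-1}}p-Mm^{\delta}\rho^{P-1}\Big).
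\]

\begin{lema}\label{crit}
Let $4\le s\le b^{-2}$. Suppose that for every continuous $\rho:S^1\to(0,\rho_1)$
there is a number $\nu\ge0$ such that, with $m=\av{\rho^P}^{1/P}$,
\begin{equation}\label{star}
\mathcal E:=\frac1q\av{|(\xi_m(\rho),\nu\eta(\rho))|^q}+Mm^p-\nu\tau\le0 .
\end{equation}
Then $(a,b)$ is good.
\end{lema}

\begin{proof}
Let $X=\rho-\rho_t$ and $Y=(b^{-2}\rho_\varphi^2+\rho^2\omega^2)^{1/2}$. We claim
that for a.e.\ $t$
\begin{equation}\label{slice}
\frac1p\av{|(X,Y)|^p}\ge\alpha\av{\xi_mX}+Mm^p .
\end{equation}
Both sides are homogeneous of degree $p$ in $(\rho,X,Y)$. We may therefore
normalise as in Lemma~\ref{circle}, so that $\av{\eta Y}\ge1$. Then \eqref{slice}
follows from \eqref{star} and Young's inequality
\[
\tfrac1p|(X,Y)|^p\ge\alpha\xi_mX+\tau\nu\eta Y-\tfrac1q|(\xi_m,\nu\eta)|^q.
\]
For the original $\rho$, the right-hand side of \eqref{slice} equals
$\frac1p\av{\rho^p}-\frac1p\frac{d}{dt}\big(\frac1p\av{\rho^p}-Mm^p\big)$.
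Integration in $t$ gives \eqref{good}.
\end{proof}

\section{Symmetry away from the threshold}\label{sec3}

\subsection{A differential identity}
A prime denotes $d/df$, and $\cD F=F''-PF'$. Thus $\cD F\ge0$ means that $F$ is a
convex function of $\rho^P$. With $\kappa=M\delta/\alpha$ we define
\begin{gather*}
\xi=\xi_1=\rho^{p-1}\Psi,\qquad \Psi=1+\frac M\alpha(1-\rho^{-\delta}),\qquad
\chi=\Psi'=\kappa\rho^{-\delta}=\kappa-\delta(\Psi-1),\\
\ell=(p-1)\Psi+\chi,\qquad V=(\xi,\eta),\qquad S=\tau-\frac1q|V|^q-M\rho^P,\\
H=-\frac{\eta'}\eta=\frac{\rho^Q}{\eta^r},\qquad
y=\frac{\tau\eta^2}{\alpha\rho^{2p-2}} .
\end{gather*}
Then $S=S'=0$ at $\rho=1$, and $H'=H(Q+rH)$. Moreover $\xi'=\rho^{p-1}\ell$ and
\begin{gather*}
\eta\cD\eta+\eta'^2=-\big((r-2)H^2+(Q-P)H\big)\eta^2,\qquad
\xi\cD\xi+\xi'^2=\rho^{2p-2}T,\\
T:=\chi^2+(3p-4)\Psi\chi-(p-1)(\eps-\delta)\Psi^2 .
\end{gather*}
Differentiating $|V|^q$ twice, we obtain
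\begin{equation}\label{DS}
\cD S=\alpha\tau\rho^{2p-2}\eta^2|V|^{q-4}\,\cR ,
\end{equation}
where, with $\widetilde T=T+g\ell^2=p\Psi\chi+(q-1)\chi^2+(p-1)\delta\Psi^2$,
\begin{equation}\label{R}
\begin{split}
\cR={}&(r-2)H^2\Psi^2+H\Psi\big(2g\ell+(Q-P)\Psi\big)\\
&+\big(Q-P-(q-r)H\big)Hy-T-\frac{\Psi^2\widetilde T}{y}.
\end{split}
\end{equation}

\begin{prop}\label{easy}
Let $a=\eps/p$, $0<b\le1/2$ and $G_p(H)=H^{p/2-2}(H^2+2H+p-1)$. The pair $(a,b)$
is good if
\begin{equation}\label{Gp}
\frac{p^2b^2}{(p-1)(2-p)}\le\min_{H>0}G_p(H).
\end{equation}
This holds for all $b\le1/2$ when $9/8\le p\le1.72$.
\end{prop}

\begin{proof}
Take $P=Q=p$ and $r=4-p$. Then $\Psi=1$, $\chi=\widetilde T=0$ and
\[
\cR=\eps\,(H^2+2H+p-1-gH^2y),\qquad
y=\frac{b^2}{a^2}H^{-p/2}N^{\eps^2/2}\le\frac{b^2}{a^2}H^{-p/2}.
\]
So \eqref{Gp} gives $\cR\ge0$, and hence $S\ge0$. Here $\xi_m=\xi$, so
\eqref{star} holds with $\nu=1$.

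For fixed $H$, the logarithm of $(p-1)(2-p)p^{-2}G_p(H)$ is concave in $p$. It is
therefore enough to check \eqref{Gp} with $b=1/2$ at the two endpoints. The
minimum point of $G_p$ solves a quadratic equation. For $p=9/8$ it is
$H=1.73\dots$, and $\min G_p>2.98>81/28$. For $p=1.72$ it is $H=1.15\dots$, and
$\min G_p>3.70$, while the left-hand side of \eqref{Gp} is less than $3.67$.
\end{proof}

\subsection{Proof of Theorem \ref{small}}
The case $b=0$ is \eqref{free}. The function $\log G_p(H)$ is concave in $p$, and
$\min G_1=2\sqrt2<\min G_{9/8}$. Hence $G_p\ge2\sqrt2$ for $1\le p\le9/8$. Now
combine Proposition~\ref{easy}, Lemma~\ref{mono}(1) and Proposition~\ref{break}.
\qed

\section{Symmetry up to the threshold}\label{sec4}

When \eqref{stab} is an equality, the second variation degenerates. The vector
field must then be accurate to higher order, and we take $P<p$.

\begin{prop}\label{hard}
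The pair $(a,b)$ is good if
\begin{equation}\label{range}
p^2b^2=1-\eps\tau,\qquad \tfrac{25}{28}\,\eps^2\le\alpha\le\tfrac14\eps .
\end{equation}
\end{prop}

\subsection{Choice of the parameters}
Assume \eqref{range}. Then $\sigma:=\eps/0.28\le1$, $\alpha\le0.07\sigma$,
$g\le7/18$ and $M\ge1/2$. We choose
\begin{gather*}
n=\frac1{1-\eps\tau},\qquad s=p^2n=b^{-2},\qquad \kappa=pn\eps\tau,\qquad
\delta=\frac{\alpha\kappa}M,\\
r=q-\frac\alpha\tau\kappa(g+2n\tau),\qquad Q=s-r,
\end{gather*}
and abbreviate $k=\eps/\kappa$, $\gamma=Q-2p+2$, $\mu=qMP$ and
$\vartheta=\eps/p=g/q$. Substitution gives
\begin{gather*}
k=\frac{1/\tau-\eps}p,\qquad
\frac\gamma\kappa=k+2n\alpha\Big(\eps-\frac\alpha\tau\Big),\qquad
\frac{r-2}\kappa=\frac1\tau-k-2n\alpha,\\
s=4+n\eps(\eps-4\alpha),\qquad \mu=q(1-pn\alpha)=2+n(\eps-4\alpha),\qquad
\vartheta\mu=\kappa-\eps .
\end{gather*}
Inserting the two bounds on $\alpha$ in $k$ and in
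$\delta/\kappa=p\alpha/(1-p\alpha)$, we get
\begin{equation}\label{b1}
0.462\le k\le\tfrac12-\tfrac\eps8,\qquad \kappa\le2.165\,\eps\le0.607\sigma,\qquad
1.535\,\eps^2\le\delta/\kappa\le\tfrac\eps2 .
\end{equation}
In particular $n=1+\kappa/p\le1.353$. The quotient $(r-2)/\kappa$ decreases in
$\alpha$ and equals $\frac{2+\eps}{4-\eps}-\frac{2\eps}{p^2}$ at $\alpha=\eps/4$.
Using also $\alpha(\eps-\alpha)\le3\eps^2/16$ and
$0\le\eps-4\alpha\le0.28\,\sigma(1-\sigma)$, we find
\begin{equation}\label{b2}
\begin{gathered}
r-2\ge0.423\kappa,\qquad \eps\le\gamma\le0.505\kappa,\qquad 4\le s\le4.016,\\
2\le\mu\le\min(2.1,\,2\sigma^{-0.2}),\qquad \mu\le r\le q,\qquad \delta\le0.085,\\
1.635\le P<p\le Q\le2,\qquad Q-P\le0.112,\qquad Q/s\ge0.428,\\
C:=(q-r)\tau/\alpha=\kappa\big(g+2/(pk)\big)\le2.906\,\kappa .
\end{gathered}
\end{equation}
Since $s/r\le4/(4-Q)\le2^{Q/2}$, on $(0,\rho_1)$ we have
\begin{equation}\label{b3}
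\rho\le\sqrt2,\qquad \Psi\le1+\kappa f\le1.211,\qquad \chi\ge0.97\kappa,\qquad
\eta\le1.53 .
\end{equation}
For $\rho\le1$ we also have $-\xi\le\kappa\rho^{P-1}|f|\le0.58\kappa$. Hence
$|\xi|\le1\le\eta$ and $|V|\le\eta$ there. These bounds are used below without
further reference.

\subsection{Preliminary lemmas}

\begin{lema}\label{contact}
We have $S=O(f^4)$ as $f\to0$. Hence $\cR=\cR'=0$ at $\rho=1$.
\end{lema}

\begin{proof}
Let $F(\rho,\xi,\eta)=\frac1q|(\xi,\eta)|^q-\alpha\rho\xi+\frac1p\rho^p$, so that
$S=\tau-F$ on our curve. For $R$ near $1$ put $\Sigma=(\alpha+\tau R^2)^{1/2}$,
and define a second curve by
\[
\tau\rho^{-p}=\tfrac1q\Sigma^p-\alpha\Sigma^{p-2}+\tfrac1p,\qquad
(\xi_*,\eta_*)=\rho^{p-1}\Sigma^{p-2}(1,R).
\]
On this curve $F=\tau$ and $\partial_\xi F=0$. At $\rho=1$ we have $R'=-pn$ and
$\xi_*'=p-1+\kappa$, so $\xi-\xi_*=O(f^2)$. Differentiation gives
$H_*:=-\eta_*'/\eta_*=(\Sigma^\eps-\alpha)/(\tau R^2)$ and
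\[
\frac{H_*'}{H_*}=p+qH_*-\frac{g\alpha(H_*+p-1)^2}{H_*(\alpha+(p-1)\tau R^2)}.
\]
At $H_*=1$ the right-hand side equals $s$, so $dR/dH_*=-1/p$ there. Its derivative
with respect to $H_*$ at that point is then
$q-g\alpha pn(\eps+2n(p-1)\tau)=r$. Thus $H_*'=H_*(Q+rH_*)+O(f^2)$. It follows
that $H-H_*=O(f^3)$ and $\eta-\eta_*=O(f^4)$, which proves the lemma.
\end{proof}

\begin{lema}\label{Rpos}
Let $h=H-1$. Then $\rho^{-\gamma}\cR\ge0.228\,\kappa h^2$ for $\rho\ge1$, and
$\rho^{-\gamma}\cR\ge0.077\,\kappa h^2$ for $\rho\le1$.
\end{lema}

\begin{proof}
We regard all quantities as functions of $H$, using
\[
\eta^{-r}=1+\frac{rh}s,\qquad \rho^Q=\frac{sH}{Q+rH},\qquad
Hy=\frac\tau\alpha\rho^\gamma\eta^{2-r}.
\]
Write $[E]=(E-E(1)-E_H(1)h)/h^2$. Following the order of the terms in \eqref{R},
write $\rho^{-\gamma}\cR=E_1+E_2+E_3-E_4-E_5$. By Lemma~\ref{contact} it suffices
to estimate each $[E_j]$.

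A product $HE$ is convex in $H$ if $E''+QE'\ge0$. For $0\le x\le\gamma$,
\[
(Q-2x-\delta)\chi-x(Q-x)\Psi\ge\kappa(0.358\,Q-1.329\,\gamma-0.97\,\delta)>0 .
\]
Hence $H\Psi\rho^{-x}$ is convex in $H$. Also $f$ is concave in $H$, and so is
$\rho^x$ for $0\le x\le Q$. In particular $\psi:=\Psi-1$ satisfies
\begin{equation}\label{psi}
\psi\le\kappa f\le\kappa h/s\le H\psi .
\end{equation}

\textit{Step 1: the terms $E_1,E_2,E_3$.} Let $\phi=\Psi\rho^{-\gamma/2}$. The
inequality $(H\phi)^2\ge2H\cdot H\phi-H^2$ and the convexity of $H\phi$ give
\[
[E_1]\ge(r-2)\big(1+(2\kappa-\gamma)/s\big).
\]
Since $\ell=(P-1)\Psi+\kappa+\delta$, the term $E_2$ is a positive combination of
$H\Psi\rho^{-\gamma}$ and $H\phi^2\ge2H\phi-H$. So $[E_2]\ge0$. Next,
\[
E_3=-\kappa(q-\tau/M)\,\eta^{2-r}-Ch\,\eta^{2-r}.
\]
Here $q\ge\tau/M$, and $\eta^{2-r}=(1+rh/s)^{1-2/r}$ is concave. The quotient
$(\eta^{2-r}-1)/h$ is at most $(r-2)/s$ for $h>0$. For $h<0$ it is at most
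$\frac{r-2}r\log\frac sQ\le1.484\,(r-2)/s$. Therefore
\begin{equation}\label{E123}
[E_1+E_2+E_3]\ge
\begin{cases}
0.423\kappa\,(1-1.411\kappa/4)\ge0.3324\,\kappa,&h>0,\\
0.423\kappa\,(1-2.818\kappa/4)\ge0.2420\,\kappa,&h<0.
\end{cases}
\end{equation}

\textit{Step 2: the term $E_4=T\rho^{-\gamma}$.} We have
$T=\kappa(t_0+t_1\psi-t_2\psi^2)$ with $t_0>t_1$, and by \eqref{b1}
\begin{align*}
t_0&=2-3\eps+\kappa-(1-\eps)(k-\delta/\kappa)
 \le1.538+0.127\eps-0.5\eps^2\le1.547,\\
t_1&=2-3\eps-2(1-\eps)k-(2\kappa-\eps)\delta/\kappa
 \ge1-1.75\eps-1.915\eps^2\ge0.359,\\
t_2&=(1-\eps)k+(1-2\eps-\delta)\delta/\kappa
 \ge0.462(1-\eps)+0.544\eps^2\ge0.375 .
\end{align*}
Let $c=\gamma/\kappa$ and $t_3=ct_0-t_1\le0.423$. The tangent to $E_4$ at $H=1$ is
$\kappa(t_0-t_3\kappa h/s)$. Where $T<0$ we have $h<0$, the tangent is positive,
and so $[E_4]\le0$. Elsewhere $E_4\le\kappa G$, where
$G=(t_0+t_1\psi-t_2\psi^2)\ee^{-c\psi}$. The expression
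\[
\ee^{c\psi}G_{\psi\psi}=-2t_2+c(t_3-t_1)+(4ct_2+c^2t_1)\psi-c^2t_2\psi^2
\]
is at most $-0.716$ for $\psi\le0$. For $0\le\psi\le0.211$ it is at most
$c^2t_0-2t_2(1-2c\psi)<0$. Thus
\[
G\le t_0-t_3\psi-0.358\min(\psi,0)^2 .
\]
If $t_3\le0$, then \eqref{psi} gives $[E_4]\le0$. If $t_3>0$, we use
$-\psi\le-\kappa h/s+h\psi$. For $h>0$ we bound $h\psi$ by $\kappa h^2/s$, and for
$h<0$ we complete the square in $\psi$. In all cases
\begin{equation}\label{E4}
[E_4]\le\frac{0.423\kappa^2}{4}\le0.0643\,\kappa\quad(h>0),\qquad
[E_4]\le\frac{0.423^2\kappa}{4\cdot0.358}\le0.125\,\kappa\quad(h<0).
\end{equation}

\textit{Step 3: the term
$E_5=\frac\alpha\tau H\Psi^2\widetilde T\rho^{-2\gamma}\eta^{r-2}$.}
The function $\widetilde T$ is concave in $\psi$. Its tangent at $\psi=0$ is
$\kappa(u_0+u_1\psi)$, where
\[
p\le u_0=p+(q-1)\kappa+(p-1)\delta/\kappa\le2.703,\qquad
1.44\le u_1=p-k\delta-2(q-1)\delta\le p .
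\]
Let $x=(2+u_1/u_0)\kappa-2\gamma-(r-2)$. Then $0\le x\le1.004$. We claim that
\[
\Psi^2\widetilde T\rho^{-2\gamma}\eta^{r-2}\le\kappa u_0(1+xh/s).
\]
If $\Psi\ge0$, the left-hand side is at most $\kappa u_0\rho^x$, because
$\psi\le\kappa f$ and $\eta\le1/\rho$. The claim then follows from the concavity
of $\rho^x$. If $\Psi<0$, then $\widetilde T\le\kappa u_0(1+\Psi)/2$ and
$\rho^{-2\gamma}\le\ee^{-1.01\psi}$. So the left-hand side is at most
$\frac2{27}\ee^{2.02}\cdot1.18\,\kappa u_0<0.7\kappa u_0$, which is less than the
right-hand side. The claim is proved, and it yields
\begin{equation}\label{E5}
[E_5]\le\frac{\alpha\kappa u_0x}{\tau s}
\le\frac{0.07}{0.93}\cdot\frac{(2.703\cdot0.653+2-\eps)\,2.165\,\eps}{4}\,\kappa
\le0.04\,\kappa .
\end{equation}
Subtracting \eqref{E4} and \eqref{E5} from \eqref{E123} finishes the proof.
\end{proof}

From now on we use the variable
\[
z=qM(\rho^P-1)=\mu\,\frac{\rho^P-1}{P}\ge-1.3,\qquad\text{so that}\qquad
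U:=|V|^q=1-z-qS .
\]
By \eqref{DS} and Lemma~\ref{Rpos}, $S$ is convex in $z$ and non-negative. In
particular $z<1$.

\begin{lema}\label{quartic}
We have $S\ge0.0106\,\alpha\sigma^{1.8}z^4/(1-0.55z)$ for $z\ge0$, and
$S\ge0.002\,\alpha\sigma^{1.8}z^4$ for $z\le0$.
\end{lema}

\begin{proof}
Note that $\cD=\mu^2\rho^{2P}\partial_z^2$ and $h=s\eta^{-r}(\rho^Q-1)/Q$. The
quantity $|\rho^Q-1|/Q$ is at least $z/\mu$ for $z\ge0$, and at least
$P|z|/(Q\mu)$ for $z\le0$. Since $\tau\kappa\ge2\eps$, we have
$\tau\kappa s^2\mu^{-4}\ge0.56\,\sigma^{1.8}$. With
$w=\rho^{Q-2P}\eta^{2-2r}|V|^{q-4}$, Lemma~\ref{Rpos} therefore gives
\[
S_{zz}\ge0.56\,\alpha\sigma^{1.8}z^2w\cdot
\begin{cases}0.228,&z\ge0,\\0.077\cdot0.874,&z\le0.\end{cases}
\]
For $z\le0$ put $Z=\rho^Q$. Then
$1/w\le Z^{0.86}\big((1-0.572Z)/0.428\big)^2\le1.54$, and we integrate twice.

For $z\ge0$ we have $U\le1-z$, $\eta^r\le1-z$ and $\rho^{-P}\ge(1-z)^{2/q}$. Hence
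\[
w\ge(1-z)^{-1+2/r-2/q}\ge(1-z)^{-0.93}.
\]
We integrate twice and use Jensen's inequality:
\[
\int_0^z(z-x)x^2(1-x)^{-0.93}dx\ge\frac{z^4}{12}(1-0.6z)^{-0.93}
\ge\frac{z^4}{12(1-0.55z)}.\qedhere
\]
\end{proof}

The normalisation in Lemma~\ref{circle} need not give $m=1$. The next lemma
controls the resulting error.

\begin{lema}\label{defect}
The function $D=\rho^P-\rho^{P-1}\xi|V|^g$ satisfies $D\ge0$ and
$0.47\,\alpha^2D^2\le S$.
\end{lema}

\begin{proof}
Let $J=\rho^{P-1}\xi=\rho^{P-\eps}\Psi$, so that $D=\rho^P-JU^\vartheta$. We have
$\Psi\le\rho^\kappa$ and
$U^\vartheta\le\ee^{-\vartheta z}\le\rho^{-\vartheta\mu}=\rho^{\eps-\kappa}$. Hence
$D\ge0$. Also $D\le2$ and $gJ\le1$. Since
\[
\cD J=\rho^{P-\eps}\big((P-2\eps-\delta)\chi-\eps(P-\eps)\Psi\big)>0,
\]
we have $J\ge1+(P/\mu+\vartheta)z$, where $P/\mu+\vartheta\le1$. Put
$\zeta=1-U=z+qS$ and $\Delta=1-\vartheta\zeta-U^\vartheta\ge0$. Then
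\[
D-S\le\vartheta z^2+J_+\Delta .
\]
We shall use $\sqrt\alpha\,\vartheta\le0.0431\sigma^{1.5}$ and
$\vartheta(1-\vartheta)\le0.1363\,\sigma^{0.8}$. The latter holds because
$\vartheta^{0.2}(1-\vartheta)$ increases on $(0,1/6)$.

Let $z\le0$. The function $U$ is concave in $z$, equals $1$ at $z=0$, and has a
limit greater than $1$ as $\rho\to0$. So $z\le\zeta\le0$ and
$\Delta\le\vartheta(1-\vartheta)z^2/2$. As $J\le1$,
\begin{equation}\label{Dl}
\sqrt\alpha\,(D-S)\le0.0612\,\sigma^{0.9}z^2 .
\end{equation}
Let $z\ge0$. Then
\[
\frac{\Delta}{\vartheta(1-\vartheta)}\le U-1-\log U\le0.93\,\zeta^2U^{-1/3}.
\]
The second inequality follows by differentiation from $0.31(1+5U)\ge U^{1/3}$.
Since $U\ge(\alpha\xi^2)^{q/2}$ and $1\le\xi\le\rho^{p-1+\kappa}$,
\[
JU^{-1/3}\le\alpha^{-0.4}\rho^{P-1}\xi^{1/3}\le\alpha^{-0.4}\rho^{4/3}
\le\alpha^{-0.4}(1+2z/3).
\]
Consequently
\begin{equation}\label{Dr}
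\sqrt\alpha\,(D-S)\le\sigma^{0.9}(0.1403+0.0648z)\,\zeta^2 .
\end{equation}

Suppose that $S<0.47\alpha^2D^2$ at some point. Then $D\le1.005(D-S)$. If $z\le0$,
\eqref{Dl} gives $S<0.0019\,\alpha\sigma^{1.8}z^4$, contrary to
Lemma~\ref{quartic}. If $z>0$, \eqref{Dr} gives $\alpha D\le0.055\,\zeta^2$. Hence
$qS\le0.0034\,\zeta$ and $\zeta\le1.0035z$. Using \eqref{Dr} again,
\[
S<0.482\,\alpha\sigma^{1.8}(0.1403+0.0648z)^2z^4 .
\]
But $(0.1403+0.0648z)^2(1-0.55z)\le0.0217$ on $[0,1]$, and
$0.482\cdot0.0217<0.0106$. This also contradicts Lemma~\ref{quartic}.
\end{proof}

\subsection{Proof of Proposition \ref{hard}}
We verify \eqref{star}. Let $\bar z=\av{z}=\mu(m^P-1)/P$ and
$\|\cdot\|=\av{|\cdot|^q}^{1/q}$. We have $(\xi_m,\nu\eta)=V+W$, where
\[
W=\big(-c\rho^{P-1},(\nu-1)\eta\big),\qquad c=\kappa(m^\delta-1)/\delta .
\]
Since $S\ge0$, $q\ge2$ and $q(P-1)\le P$,
\[
\|V\|^q\le1-\bar z,\qquad \|W\|^2\le\alpha c^2m^{2P-2}+(\nu-1)^2\|V\|^2 .
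\]
The remainder in the first-order Taylor expansion of $\frac1q\|V+W\|^q$ at $V$ is
at most
\[
\Omega:=\tfrac{q-1}2(\|V\|+\|W\|)^g\,\|W\|^2 .
\]
To compute the linear term we use $\rho^{P-1}\xi|V|^g=\rho^P-D$ and
\[
\tau\eta^2|V|^g=U-\alpha\rho\xi+\alpha\rho^\delta\Psi D
=\tau-\Lambda z-B-qS+\alpha\rho^\delta\Psi D .
\]
Here $\Lambda=1+\alpha(p+\kappa)/\mu\ge1$ and
\[
0\le B:=\frac{\rho^p-1}p-\frac{\rho^P-1}P\le\frac{\delta(\rho^P-1)^2}{pP}
\le0.72\,\alpha\kappa z^2 .
\]
Since $\alpha cm^P=M(m^p-m^P)$, the terms containing $M$ cancel, and we obtain
\begin{equation}\label{final}
\mathcal E\le-\big(1+q(\nu-1)\big)\av{S}
+\alpha\av{(c+(\nu-1)\rho^\delta\Psi)D}-(\nu-1)(\Lambda\bar z+\av{B})+\Omega .
\end{equation}

\textit{Case $\bar z\ge0$.} Take $\nu=1+\bar z/5$. Then
$0\le c\le\kappa\bar z/\mu\le0.3035\,\bar z$, $\rho^\delta\Psi\le1.2473$ and
$m^{2P-2}\le2$. Hence $\|W\|^2\le0.053\,\bar z^2$, $\|V\|+\|W\|\le1$ and
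$\Omega\le0.037\,\bar z^2$. By \eqref{final} and Lemma~\ref{defect},
\[
\mathcal E\le\av{-0.47\,\alpha^2D^2+0.553\,\bar z\,\alpha D-0.163\,\bar z^2}\le0,
\]
because $0.553^2<4\cdot0.47\cdot0.163$.

\textit{Case $\bar z<0$.} Take $\nu=1+\bar z/25$. Then $c<0$ and
\[
|c|m^{P-1}\le\kappa m^{0.635}|\log m|\le0.8\kappa(1-m^2)\le0.8\kappa|\bar z| .
\]
As $|\bar z|\le1.3$, we get $\|W\|^2\le0.0202\,\bar z^2$, $\|V\|+\|W\|\le1.71$ and
$\Omega\le0.018\,\bar z^2$.

In the second term of \eqref{final}, only points with $\Psi<0$ contribute
positively. Since $\rho^\delta\Psi\ge1+(\kappa+\delta)f$, at such points
$\rho\le0.236$ and $|z|\ge0.9$. Hence there
\[
\rho^\delta|\Psi|D=\rho|\xi|+\xi^2|V|^g\le0.38\,\kappa\le0.48\,\kappa z^2 .
\]
By Lemma~\ref{quartic}, $\alpha\kappa z^2\le3.6\sqrt S$ everywhere. So
\eqref{final} gives
\[
\mathcal E\le\av{-0.87\,S+0.048\,|\bar z|\,\alpha\kappa z^2-0.022\,\bar z^2}
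\le\av{-0.87\,S+0.173\,|\bar z|\sqrt S-0.022\,\bar z^2}\le0 .
\]
Lemma~\ref{crit} completes the proof. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{window}}
Let $a=\eps/p$. The case $b=0$ is \eqref{free}. By Proposition~\ref{break} and
Lemma~\ref{mono}, Theorem~\ref{main} follows once we know that
$(a,\min(b_*,1/2))$ is good.

For $9/8\le p\le1.72$ this is Proposition~\ref{easy}.

For $1.72\le p\le4/\sqrt5$, define $a_0>0$ by $a_0^2/(a_0^2+1/4)=\eps/4$. The pair
$(a_0,1/2)$ satisfies \eqref{range}, so it is good. Condition \eqref{stab} holds at
$b=1/2$, and this means exactly that $a\ge a_0$. Lemma~\ref{mono}(2) applies.

For $4/\sqrt5<p<2$, consider the pair $(a,b_*)$. The relation
$p^2b_*^2=1-\eps\tau<p^2/4$ gives $\alpha<\eps/4$. Moreover
$\alpha=\eps^2/(\eps^2+p^2b_*^2)\ge\eps^2$. Proposition~\ref{hard} applies, and
Theorem~\ref{main} is proved.

In the last case we also have
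\[
p^2\big(\tfrac14-b_*^2\big)=\eps\big(\tfrac\eps4-\alpha\big)
\le\tfrac{\eps^2}4-\eps^3\le\tfrac1{432},
\]
so $4b_*^2>0.997$. Corollary~\ref{window} now follows from Lemma~\ref{mono}(1) with
$b_0=b_*$ and from Proposition~\ref{break}. \qed

\end{document}
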